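# Sharp asymptotics for the deadlock time of the banker algorithm in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comets, Delarue and Schott found three regimes for the deadlock time of the diffusion limit of the two-customer banker algorithm in a Markovian environment. Their bounds in the polynomial regime do not match. We find the exact first-order asymptotics and the limit law of the deadlock time for any number of customers. We do so both for the diffusion and for the discrete algorithm, with any slack that is small compared with the system size, including zero. The regime is decided by the principal Dirichlet eigenvalue of a spherical simplex.

## 1. Introduction

### 1.1 The models

Let $d\ge2$, $Q=[0,1]^d$ and $\mathbf 1=(1,\dots,1)$. We apply $x\mapsto\mathbf 1-x$ to the coordinates of [1], so deadlock occurs near $0$.

**The diffusion.** Let $a$ and $b$ be Lipschitz on $Q$, with $a$ symmetric and uniformly elliptic. Consider
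$$dX=b(X)\,dt+a(X)^{1/2}dB+dH^+-dH^-.$$
The $j$-th coordinates of $H^+$ and $H^-$ are continuous and nondecreasing. They grow only when $X^j=0$ and $X^j=1$, respectively. There is a unique strong solution [13]. Put
$$Lf=\tfrac12\operatorname{tr}(aD^2f)+b\cdot\nabla f,\qquad A=a(0),\qquad T_\varepsilon=\inf\{t:|X_t|_1\le\varepsilon\}.$$

**The algorithm.** Let $P$ be an irreducible aperiodic transition matrix on a finite set $E$, with invariant law $\mu$. For $i\in E$ and $y\in Q$, let $q(i,y,\cdot)$ be a probability on $\{\pm e_1,\dots,\pm e_d\}$, with mean $g(i,y)$ and second-moment matrix $\alpha(i,y)$. As in [1], we assume that:

- $q$ is $C^2$ in $y$;
- $\sum_i\mu(i)g(i,y)=0$ for every $y$;
- $\alpha-gg^t$ is uniformly elliptic.

Let $\delta=1/m$. Given $(\xi_n,Y_n)=(i,y)$ with $y\in Q\cap\delta\mathbb Z^d$, draw independently $\xi_{n+1}\sim P(i,\cdot)$ and $J\sim q(i,y,\cdot)$. Set $Y_{n+1}=y+\delta J$ if this point is in $Q$, and $Y_{n+1}=y-\delta J$ otherwise. The deadlock time with *slack* $k\in\{0,1,\dots\}$ is
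$$\mathcal T_{m,k}=\inf\{n:|Y_n|_1\le k/m\}.$$
In the notation of [1], $k=dm-\Lambda$ and $Y_0=\mathbf 1$.

Let $v=\sum_{n\ge0}P^ng$, and define
$$L_if=\tfrac12\operatorname{tr}\big([\alpha+g(Pv)^t+(Pv)g^t](i,y)\,D^2f\big)+[(g\cdot\nabla_y)Pv](i,y)\cdot\nabla f .$$
By [1, Theorems 3.1 and 3.2], $L=\sum_i\mu(i)L_i$ is uniformly elliptic and generates the diffusion limit of the algorithm. For the algorithm, $a$, $b$ and $A$ refer to this operator.

### 1.2 Previous results

The best previous result I know for this problem is stated in [1, Theorem 3.4] and proved by Delarue [2]. It concerns the diffusion with $d=2$, started at $\mathbf 1$. Let $s=A_{12}/\sqrt{A_{11}A_{22}}$. Then $\mathbb ET_\varepsilon$ is bounded if $s>0$, and is of order $\log(1/\varepsilon)$ if $s=0$. If $s<0$, then
$$C^{-1}\varepsilon^{-\beta_-}-C\le \mathbb ET_\varepsilon\le C\varepsilon^{-\beta_+}+C,\qquad \beta_-=-s,\quad\beta_+=\frac{s(s-3)}{1+s}.$$
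Three problems are posed in [1]:

1. Find the true exponent and its behaviour as $s\to-1$.
2. Treat $d\ge3$, where only $A=I$ was accessible.
3. Treat the algorithm itself when $m\to\infty$ and $k/m\to0$ together.

In the plane, the exponent can be predicted from work on unbounded domains. Varadhan and Williams [3] found the homogeneous harmonic function for obliquely reflected Brownian motion in a wedge. Here its degree is $2-\pi/\arccos(-s)$. The same number governs the passage times of reflected walks with i.i.d. steps in the quadrant (da Costa, Menshikov and Wade [4]). Peigné and Woess [5] relate recurrence of the planar Lindley process to exit times from the quadrant; see also [6].

In higher dimensions, Kwon and Williams [7] treat cones with smooth cross-section, which excludes the orthant. The authors of [4] describe zero-drift reflected walks in orthants as only partially understood, even for $d=3$.

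Later work on the banker algorithm concerns large deviations [8] and quasi-stationary distributions at fixed size [9]. Sharp narrow-escape results such as [10] concern standard reflected Brownian motion. Our processes are in general not reversible.

### 1.3 New results

Let $\lambda_1$ be the principal Dirichlet eigenvalue of the spherical simplex $\mathbb S^{d-1}\cap A^{-1/2}(0,\infty)^d$. Define the usual cone exponent $p>0$ by
$$p(p+d-2)=\lambda_1.$$
The simplex is strictly smaller than a hemisphere, so $p>1$.

**Theorem 1 (diffusion).** *Fix $x\in Q\setminus\{0\}$ and let $\varepsilon\downarrow0$.*

1. *If $p<2$, then $\mathbb E_xT_\varepsilon\uparrow\mathbb E_xT_0<\infty$.*
2. *If $p=2$, then $\mathbb E_xT_\varepsilon\sim\kappa^{-1}\log(1/\varepsilon)$.*
3. *If $p>2$, then $\mathbb E_xT_\varepsilon\sim\dfrac{\varepsilon^{2-p}}{(p-2)\kappa\, \gamma_\infty}$.*

*If $p\ge2$, then $T_\varepsilon/\mathbb E_xT_\varepsilon$ converges in law to $\mathrm{Exp}(1)$, and $X$ almost surely never hits $0$.*

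**Theorem 2 (algorithm).** *Let $m\to\infty$ and let $k=k(m)\ge0$ be any sequence with $k/m\to0$. Suppose that $Y_0\to x\ne0$. The initial environment is arbitrary.*

1. *If $p<2$, then $m^{-2}\mathcal T_{m,k}$ converges in law to $T_0$ under $\mathbb P_x$, and the means converge.*
2. *If $p=2$, then $\mathbb E\mathcal T_{m,k}\sim\kappa^{-1}m^2\log\dfrac m{k+1}$.*
3. *If $p>2$, then $\mathbb E\mathcal T_{m,k}\sim\dfrac{m^p}{(p-2)\kappa\,\gamma_k}$. Moreover, $\gamma_k\sim\gamma_\infty k^{p-2}$ as $k\to\infty$.*

*If $p\ge2$, then $\mathcal T_{m,k}/\mathbb E\mathcal T_{m,k}$ converges in law to $\mathrm{Exp}(1)$.*

The constants $\kappa,\gamma_k,\gamma_\infty$ lie in $(0,\infty)$ and do not depend on the starting state. The constant $\kappa$ is an integral against the invariant law of $X$ (Proposition 7). The constants $\gamma_k$ and $\gamma_\infty$ are capacities (Lemma 8).

These theorems answer all three problems, with no hypothesis beyond those of [1].

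**Examples.**

- For $d=2$, $p=\pi/\arccos(-s)$. The true exponent for $s<0$ is therefore $\pi/\arccos(-s)-2$. It is asymptotic to $\pi/\sqrt{2(1+s)}$ as $s\to-1$.
- For diagonal $A$, $p=d$.
- If consecutive coordinates have correlation $-1/2$ and all other pairs are uncorrelated, the cone is a Weyl chamber and $p=d(d+1)/2$.
- If all correlations equal $1/2$, the cone is that of the Brownian capture problem, and $p>2$ exactly when $d\ge4$ [11]. So positive correlations no longer imply a bounded deadlock time.

Every correlation matrix arises from some algorithm. Indeed, take $P=(1-t)I+t\mathbf 1\mu$ and $q(i,y,u)=\frac1{2d}+\frac12u\cdot g(i)$, with $g$ small and centred. Then $a=\frac1dI+\frac{2(1-t)}t\sum_i\mu(i)g(i)g(i)^t$.

The main tool is an explicit function $\rho$ that turns correlated reflected Brownian motion in the orthant into a time-changed Bessel process of dimension $p$. Its formula was suggested by the duality between reflection and absorption [12, 5], although the proof does not use duality. Correctors and comparison with a Bessel process already appear in [1, 2].

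### 1.4 Conventions

We treat both models together. For the diffusion, set $\delta=0$. For the walk, set $X_t=Y_{\lfloor t/\delta^2\rfloor}$ and $\varepsilon=k\delta$, so that $T_\varepsilon=\delta^2\mathcal T_{m,k}$. Stopping times of the walk take values in $\delta^2\mathbb N$. Its states include the environment, which we usually suppress. Put $\bar\varepsilon=\varepsilon+\delta$. The positive constants $c,C$ depend only on the model.

Two processes on $\mathbb R_+^d$ describe the behaviour near the corner. Both are denoted by $Z$.

- In the *Brownian case*, $S$ is Brownian motion with covariance $A$, and $Z$ is the coordinatewise Skorokhod reflection of $z+S$.
- The *frozen walk* is $Z_{n+1}=|Z_n+J_{n+1}|$, coordinatewise, with $J_{n+1}\sim q(\xi_n,0,\cdot)$. Here $S_n=J_1+\dots+J_n$.

In both cases $Z\ge Z_0+S$ coordinatewise.

## 2. The function $\rho$

**Lemma 1.** *There is a positive function $\rho\in C^2(\mathbb R_+^d\setminus\{0\})$, smooth in the interior and homogeneous of degree one, such that $\rho(\mathbf 1)=1$ and:*

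*(a) $|D^n\rho(x)|\le C|x|^{1-n}$ in the interior, for $n=1,2,3$;*

*(b) $\partial_j\rho\ge0$, and $\partial_j\rho=0$ on $\{x_j=0\}$;*

*(c) $\operatorname{tr}(AD^2\rho)=(p-1)\langle\nabla\rho,A\nabla\rho\rangle/\rho$.*

*Proof.* Let $\varphi_1>0$ be the principal eigenfunction of the spherical simplex, and put
$$\psi(z)=|A^{-1/2}z|^{2-d-p}\,\varphi_1\!\left(\frac{A^{-1/2}z}{|A^{-1/2}z|}\right).$$
Then $\operatorname{tr}(AD^2\psi)=0$ in the open orthant, and $\psi$ vanishes continuously on the boundary away from $0$.

The cone $A^{-1/2}\mathbb R^d_+$ has a supporting half-space at each boundary point. Compare $\psi(A^{1/2}\cdot)$ with a harmonic function on a half-ball that is zero on the flat part and constant on the curved part. This gives $\psi(z)\le C\operatorname{dist}(z,\partial\mathbb R^d_+)$ for $1/2\le|z|\le2$. The interior gradient estimate and homogeneity yield
$$|\nabla\psi(z)|\le C|z|^{1-d-p}.\tag{1}$$

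Let $F_j=\{z\in\mathbb R^d_+:z_j=0\}$. Using $(d-1)$-dimensional Lebesgue measure, define
$$G_j(x)=\int_{F_j}\psi(x+z)\,dz,\qquad x\in\mathbb R_+^d\setminus\{0\}.$$
The integral converges because $p>1$ and $|x+z|\ge(|x|+|z|)/\sqrt2$. The function $G_j$ is continuous, nonnegative and homogeneous of degree $1-p$. It vanishes exactly when $x_j=0$.

For interior $x$, the point $x+z$ stays at distance at least $\min_lx_l$ from the boundary. Interior estimates therefore allow repeated differentiation under the integral. We obtain
$$\operatorname{tr}(AD^2G_j)=0,\qquad \partial_lG_j(x)=-\int_{F_j\cap F_l}\psi(x+z)\,dz\quad(l\ne j).\tag{2}$$
For $d=2$, the last integral means $\psi(x)$. In particular, $\partial_lG_j=\partial_jG_l$.

By (1), $|\nabla G_j|\le C|x|^{-p}$. By (1) and (2), $|\nabla\partial_lG_j|\le C|x|^{-1-p}$ for $l\ne j$. The only remaining second derivative is $\partial_j^2G_j$. By the first equation in (2), it is a linear combination of the others. Hence
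$$|D^nG|\le C|x|^{1-p-n},\qquad n=0,1,2.\tag{3}$$
The function $\sum_{j,l}A_{jl}\partial_lG_j$ has $n$-th partial derivative $\operatorname{tr}(AD^2G_n)=0$. It is homogeneous of degree $-p$, so it is zero.

Let $\Phi=x\cdot G$. It is positive and homogeneous of degree $2-p$. Symmetry of $DG$ and Euler's identity give $\nabla\Phi=(2-p)G$. Thus
$$\partial_l(G_j/\Phi)=\partial_lG_j/\Phi+(p-2)G_jG_l/\Phi^2\tag{4}$$
is symmetric in $j,l$. We can therefore define $\rho$ in the open orthant by
$$\nabla\log\rho=G/\Phi,\qquad\rho(\mathbf 1)=1.$$
Since $x\cdot\nabla\log\rho=1$, the function $\rho$ is homogeneous of degree one.

The bounds (3) and $\Phi\ge c|x|^{2-p}$ give (a) and a positive $C^2$ extension to the boundary. Property (b) is inherited from $G$. Contracting (4) with $A$ gives
$$\operatorname{tr}(AD^2\log\rho)=(p-2)\langle\nabla\log\rho,A\nabla\log\rho\rangle,$$
which is (c). ∎

For $p>2$, this construction says that $\rho(x)^{2-p}$ is a multiple of $\int_{z\ge x}\psi(z)\,dz$.

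Set $\rho(0)=0$, and let $C_0$ be a Lipschitz constant of $\rho$. For some $c_0>0$,
$$c_0|x|_1\le\rho(x)\le|x|_\infty .$$
Euler's identity gives $|\nabla\rho|\ge c$. Since $|a(x)-A|\,|D^2\rho(x)|\le C$ on $Q$, every $C^2$ function $F$ satisfies
$$L[F(\rho)]=\theta\Big[F''(\rho)+\Big(\frac{p-1}\rho+\eta\Big)F'(\rho)\Big],\qquad c\le\theta\le C,\quad|\eta|\le M.\tag{5}$$
Here $\theta=\frac12\langle\nabla\rho,a\nabla\rho\rangle$, and neither the function $\eta$ nor the constant $M$ depends on $F$. We write
$$\tau_r=\inf\{t:\rho(X_t)\le r\},\qquad h(r)=\int_r^1t^{1-p}\,dt .$$

## 3. Homogenisation up to the boundary

The reflected step of the walk has second moment $\alpha$ and mean $g+w$. Here
$$w_j(i,y)=2q(i,y,-e_j)\mathbf 1_{\{y_j=0\}}-2q(i,y,e_j)\mathbf 1_{\{y_j=1\}}.$$
For a test function $f$, put
$$f^\delta=f+\delta f_1+\delta^2f_2,\qquad f_1=v\cdot\nabla f,\qquad f_2=\sum_{n\ge0}P^n(L_\bullet f-Lf).$$
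Then $(P-I)f_1=-g\cdot\nabla f$ and $(P-I)f_2=Lf-L_if$. Let $\mathcal Df(i,y)$ be the expected one-step increment of $f^\delta$ from $(i,y)$.

Let $\|f\|_n$ be the supremum of the derivatives of orders $1,\dots,n$ over interior points of $Q$ within distance $\delta$ of $y$. The step and the next environment are conditionally independent. Taylor's formula therefore gives
$$\begin{aligned}\mathcal Df={}&\delta(g+w)\cdot\nabla f+\tfrac12\delta^2\operatorname{tr}(\alpha D^2f)+\delta(P-I)f_1\\&+\delta^2(g+w)\cdot\nabla Pf_1+\delta^2(P-I)f_2+O(\delta^3\|f\|_3).\end{aligned}$$
Since $\frac12\operatorname{tr}(\alpha D^2f)+g\cdot\nabla Pf_1=L_if$, this becomes
$$\mathcal Df=\delta^2Lf+\delta\,w\cdot\nabla f+O\big(\delta^2|w|\,\|f\|_2+\delta^3\|f\|_3\big).\tag{6}$$

We need the following variant of [1, Theorem 3.2].

**Lemma 2.** *Let $\delta\to0$, or let $\delta\equiv0$. The following convergences hold in law, locally uniformly in time.*

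*(a) If $X_0\to x$, then $X$ converges to the diffusion started at $x$.*

*(b) If $\ell\to0$, $\delta/\ell\to0$ and $X_0/\ell\to z$, then $X_{\ell^2t}/\ell$ converges to the Brownian $Z$ started at $z$.*

*Proof.* (a) For the walk, let $H^\pm$ be the cumulative sums of the positive and negative parts of $\delta w$. For smooth $f$, summing (6) gives
$$f(X_t)-f(X_0)-\int_0^tLf(X_u)\,du-\int_0^t\nabla f(X_{u-})\cdot d(H^+-H^-)_u=M^f_t+R^f_t.$$
Here $M^f$ is a martingale with jumps $O(\delta)$ at multiples of $\delta^2$, and
$$|R^f_t-R^f_u|\le C_f(\delta+|t-u|),\qquad |R_t^f|\le C_f\delta(1+t+|H^+_t|+|H^-_t|).$$
For the diffusion, the identity holds with $R^f=0$ by Itô's formula.

Taking $f=y_j$ shows that $X-H^++H^-$ is tight, with continuous limits. Move each coordinate of $X$ that is within $\delta$ of an endpoint to that endpoint. The modified coordinate solves the Skorokhod problem on $[0,1]$ with the same pushing terms and an input changed by at most $\delta$.

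The solution and its pushing terms depend continuously on the input at continuous paths. This follows from the one-sided formula, applied between crossings of the interval. So $(X,H^+,H^-)$ is tight, every limit solves the Skorokhod problem, and $R^f\to0$ in probability.

The limits of the $M^f$ are continuous local martingales [14, Proposition IX.1.17]. Comparing the identity for $f=y_jy_l$ with Itô's formula shows that the martingale part of the limit has bracket $\int a(X)\,dt$. Uniqueness for the reflected equation identifies the limit.

(b) The rescaled process is of the same type on $[0,1/\ell]^d$. Its mesh is $\delta/\ell$, and its coefficients are $a(\ell\,\cdot)\to A$ and $\ell b(\ell\,\cdot)\to0$. The constants in (6) are uniform in $\ell\le1$. The same proof applies after stopping at the exit from a large box. ∎

**Lemma 3.** *The diffusion has a unique invariant probability $\nu$.*

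*Proof.* Existence follows from compactness and the Feller property, which is Lemma 2(a).

For uniqueness we use reflection coupling [15]. Write $a=cI+\tilde\sigma^2$ with $\tilde\sigma$ Lipschitz. Drive the $\tilde\sigma$ parts of two copies by the same noise. Drive their $cI$ parts by noises that are mirror images in the hyperplane orthogonal to the difference of the copies.

By convexity of $Q$, the boundary terms can only reduce the distance $\Delta_t$ between the copies. Until they meet, $\Delta_t$ has drift at most $C$ and quadratic variation rate at least $4c$. For large $K$, the bounded process $1-e^{-K\Delta_t}$ thus has drift bounded above by a negative constant. Hence the copies meet almost surely, which gives uniqueness. ∎

## 4. Estimates down to the lattice scale

Call $f\in C^2(Q\setminus\{0\})$ *admissible* if it is smooth in the interior and satisfies:

- $|D^nf|\le C_f\rho^{2-p-n}$ for $n=1,2,3$;
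- $\partial_jf\ge0$ on $\{x_j=0\}$ and $\partial_jf\le0$ on $\{x_j=1\}$.

**Lemma 4.** *There is $N_0\ge2C_0$ with the following property. Let $f$ be admissible, $r>0$, $r\ge N_0\delta$ and $\rho(x)>r$. For every bounded stopping time $\tau\le\tau_r$,*
$$\mathbb E_xf(X_\tau)-f(x)\ge\mathbb E_x\!\int_0^\tau\! Lf(X_t)\,dt-C'_f\,\delta\big(\mathbb E_x\rho(X_\tau)^{1-p}+\rho(x)^{1-p}\big).\tag{7}$$
*Since $\rho(X_\tau)\ge r/2$, the error term is $O(\delta r^{1-p})$.*

*Proof.* For $\delta=0$ this is Itô's formula. For the walk, we absorb both errors in (6) with the function
$$\Xi(y)=\int_{\rho(y)}^1t^{-p}e^{-Mt}\,dt+c_1\rho(y)^{-p}\sum_jy_j(1-y_j).$$
It satisfies $|D^n\Xi|\le C\rho^{1-p-n}$ for $0\le n\le3$.

By (5), $L$ applied to the first term equals $\theta\rho^{-p}e^{-M\rho}(\rho^{-1}+M-\eta)$. So $L\Xi\ge c\rho^{-1-p}$ if $c_1>0$ is small. By Lemma 1(b), the inward normal derivative of $\Xi$ is at least $c_1\rho^{-p}$ on every face.

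When (6) is applied to $\Xi$, each error term is $O(\delta/\rho)$ times the corresponding main term. Hence, if $N_0$ is large and $\rho\ge N_0\delta$,
$$\mathcal D\Xi\ge c\big(\delta^2\rho^{-1-p}+\delta|w|\rho^{-p}\big).$$
In the same region, (6) and $w\cdot\nabla f\ge0$ give
$$\mathcal Df\ge\delta^2Lf-CC_f\,\delta\big(\delta^2\rho^{-1-p}+\delta|w|\rho^{-p}\big).$$
Thus $\mathcal D(f+K\delta\Xi)\ge\delta^2Lf$ for a constant $K$ depending on $f$. Also $|(f+K\delta\Xi)^\delta-f|\le C_f'\delta\rho^{1-p}$ on $\{\rho\ge N_0\delta/2\}$. Optional stopping proves (7). ∎

Some step probabilities may vanish, so very small slack needs a separate argument.

**Lemma 5.** *For the frozen walk, $(\xi,S)$ is irreducible on $E\times\mathbb Z^d$. Moreover, $Z$ reaches $0$ with positive probability from every state.*

*Proof.* The support $V_i$ of $q(i,0,\cdot)$ lies in no affine hyperplane. So it contains $e_j$ or $-e_j$ for every $j$, and it contains both $\pm e_l$ for some $l$.

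Fix $i_0$. Let $\Gamma$ be the semigroup of displacements along possible paths whose environment starts and ends at $i_0$. It is generated by the support of the displacement during one excursion from $i_0$. That displacement has mean zero, so $0$ lies in the relative interior of the convex hull of its support. For each generator $u$, the vector $-u$ is then a nonnegative rational combination of generators. Thus $-nu\in\Gamma$ for some $n\ge1$, and $\Gamma$ is a group.

Changing the first step of a loop shows that $V_{i_0}-V_{i_0}\subset\Gamma$. These differences generate all vectors with even coordinate sum. Aperiodicity provides a loop of odd length. Hence $\Gamma=\mathbb Z^d$, and irreducibility follows.

By translation invariance, for some $n_0$ all states with $\min_jz_j\ge n_0$ communicate by paths that avoid the boundary. This region is accessible from every state, because $Z\ge Z_0+S$.

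Finally, every $V_i$ contains a negative step. By centring, every $-e_j$ belongs to some $V_i$. Take an environment path that visits each state at least $dn_0$ times. Choose negative steps along it, using each $-e_j$ at least $n_0$ times. This gives a possible path from the above region to $0$. ∎

**Lemma 6.** *If $r>0$, $r\ge N_0\delta$ and $\rho(x)>r$, then*
$$\mathbb E_x\int_0^{\tau_r}\rho(X_t)^{1/2-p}\,dt\le C\int_{r/2}^{\rho(x)}t^{1-p}\,dt.\tag{8}$$
*For all small $\bar\varepsilon>0$ and all starting states,*
$$\mathbb E_x\int_0^{T_\varepsilon}(\rho(X_t)+\delta)^{1/2-p}\,dt\le C\int_{\bar\varepsilon}^{2\max(\bar\varepsilon,\rho(x))}t^{1-p}\,dt.\tag{9}$$
*The integrands on the left are bounded below, so the same bounds hold for $\mathbb E_x\tau_r$ and $\mathbb E_xT_\varepsilon$.*

*Proof.* Let $F(r)=\int_r^1t^{1-p}e^{-Mt-2\sqrt t}\,dt$. Then $F(\rho)$ is admissible, and (5) gives $L[F(\rho)]\ge c\rho^{1/2-p}$. Apply (7) at $\tau_r\wedge t$ and let $t\to\infty$. This proves (8), since $\delta r^{1-p}\le Cr^{2-p}$.

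For (9), take $r=\max(c_0\varepsilon,N_0\delta)$, which is comparable to $\bar\varepsilon$. If $r=c_0\varepsilon$, then $T_\varepsilon\le\tau_r$ and (8) suffices.

Otherwise $\bar\varepsilon$ is comparable to $\delta$. Use Lemma 5 and continuity of $q$. From any state in $\{\rho\le r\}$, the walk hits $0$ within a fixed number of steps with probability at least $c$. After a failed attempt we have $\rho\le C\delta$, and we wait for a return to $\{\rho\le r\}$. By (8), an attempt and the following return contribute $O(\delta^{2-p})$ in expectation. The mean number of attempts is bounded, which proves (9). ∎

We also record a standard consequence of the Markov property. For any hitting time $T$,
$$\sup_x\mathbb E_xT^2\le2\big(\sup_x\mathbb E_xT\big)^2.\tag{10}$$

## 5. The mean entrance time of $\{\rho\le r\}$

Assume $p\ge2$. Let $\chi$ be smooth, equal to $1$ near $0$ and to $0$ on $[c_0/2,\infty)$. Put $f_0=\chi(\rho)h(\rho)$.

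Both $f_0$ and $-f_0$ are admissible. The function $Lf_0$ is continuous away from $0$. By (5), $|Lf_0|\le C\rho^{1-p}$.

**Proposition 7.** *The function $Lf_0$ is $\nu$-integrable, and*
$$\kappa:=\int_Q Lf_0\,d\nu>0.$$
*As $r\to0$, uniformly over $\delta\le r/N_0$ and states with $\rho(x)>r$,*
$$\kappa\,\mathbb E_x\tau_r=h(r)-h(\rho(x))+o(h(r))+O(\delta r^{1-p}).\tag{11}$$

*Proof.* Take any sequence of such parameters and states. Define measures on $Q$ by
$$\Pi_n(f)=\frac1{h(r)}\,\mathbb E_x\int_0^{\tau_r}f(X_t)\,dt.$$
By (8), $\Pi_n(\rho^{1/2-p})\le C$. In particular the masses are bounded. Pass to a subsequence with a weak limit $\Pi$.

Let $f$ be continuous and fix $u>0$. Replacing $f(X_t)$ by $f(X_{t+u})$ changes $\Pi_n(f)$ by at most $2u\|f\|_\infty/h(r)$, which tends to $0$. By Lemma 2(a) and compactness, the time-$u$ transition operators applied to $f$ converge uniformly to that of the diffusion. (For the walk, round $u$ to a multiple of $\delta^2$.) The Markov property now shows that $\Pi$ is invariant. By Lemma 3, $\Pi=\Pi(1)\nu$.

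The moment bound gives $\Pi(\rho^{1/2-p})\le C$. Since $|Lf_0|\le C\rho^{1/2}\rho^{1/2-p}$, it also gives $\Pi_n(Lf_0)\to\Pi(Lf_0)$.

Apply (7) to $\pm f_0$ at $\tau_r\wedge t$ and let $t\to\infty$. We have $f_0(X_{\tau_r})=h(r)+O(\delta r^{1-p})$ and $f_0(x)=h(\rho(x))+O(1)$. Therefore
$$h(r)\,\Pi_n(Lf_0)=h(r)-h(\rho(x))+O(1+\delta r^{1-p}).\tag{12}$$

First take $\delta=0$ and $x=\mathbf 1$. Then $\Pi(Lf_0)=1$, so $\Pi\neq0$. It follows that $Lf_0\in L^1(\nu)$ and $\kappa>0$.

For a general sequence, every subsequential limit is a multiple of $\nu$. So $\Pi_n(Lf_0)-\kappa\Pi_n(1)\to0$, and (12) gives (11). ∎

## 6. Capacities

Assume $p>2$. In the Brownian case let $U=\{z\in\mathbb R^d_+:|z|_1\le1\}$. For the frozen walk let $U=\{z\in\mathbb Z^d_+:|z|_1\le k\}$, with $k\ge0$ fixed. Put $\phi(z)=\mathbb P_z(Z\text{ hits }U)$.

**Lemma 8.** *As $|z|\to\infty$, the quantity $\rho(z)^{p-2}\phi(z)$ converges to a constant in $(0,\infty)$ that does not depend on the environment. We call it $\gamma_\infty$ in the Brownian case and $\gamma_k$ for the frozen walk.*

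*Proof.* In this proof, $\tau_N$ is the entrance time of $Z$ into $\{\rho\le N\}$. The entrance state lies in $\Sigma_N$, which is $\{\rho=N\}$ in the Brownian case and $\{N-C_0<\rho\le N\}$ for the walk.

*Step 1: entrance probabilities.* For large $N$ and $\rho(z)>N$, we claim that
$$\mathbb P_z(\tau_N<\infty)=(1+O(1/N))\,(N/\rho(z))^{p-2}.\tag{13}$$
In the Brownian case, $\rho(Z)^{2-p}$ is a bounded martingale up to $\tau_N$, by Lemma 1.

For the walk, apply Lemma 4 to $\pm f_0$ with the kernel $q(i,0,\cdot)$, for which $Lf_0=0$ near $0$. Rescale space by $1/\delta$ and let $\delta\to0$. For every bounded stopping time $\tau\le\tau_N$, this gives
$$\big|\mathbb E_z\rho(Z_\tau)^{2-p}-\rho(z)^{2-p}\big|\le\frac CN\big(\mathbb E_z\rho(Z_\tau)^{2-p}+\rho(z)^{2-p}\big).$$

In both cases, stop also on leaving a large box. This exit time is finite because $Z\ge z+S$. Let the time bound and then the box tend to infinity. This proves (13). In the Brownian case, (13) holds with no error term and for every $N>0$.

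Put $\tilde\phi=\rho^{p-2}\phi$. The Markov property and (13) give, for large $N$ and $\rho(z)>N$,
$$(1-C/N)\inf_{\Sigma_N}\tilde\phi\le\tilde\phi(z)\le(1+C/N)\sup_{\Sigma_N}\tilde\phi.\tag{14}$$
The infimum is positive. For the walk this is Lemma 5. In the Brownian case it follows from (13) and $\{\rho\le c_0\}\subset U$. Thus $\tilde\phi$ lies between two positive constants near infinity.

By (14), it remains to show that
$$\omega(N)=N^{p-2}\Big(\sup_{\Sigma_N}\phi-\inf_{\Sigma_N}\phi\Big)$$
tends to zero along some sequence $N\to\infty$.

*Step 2: coalescence.* Let $\lambda=8/c_0$ and $R=\lambda N$. We claim that, for large $N$, the entrance laws into $\{\rho\le N\}$ from any two states of $\Sigma_R$ have a common part of mass at least $c$. These laws are sub-probability measures.

For the walk, first run each copy separately until $(\xi,Z\bmod2)=(i_0,0)$. This is an irreducible finite chain, by Lemma 5. So with probability bounded below, both copies need only a bounded number of steps. In either model, the copies now start at points with $R/2\le|z|_\infty\le KR$, where $K=2/c_0$.

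Drive both copies by the same $S$ and, for the walk, the same environment. In each coordinate their order is preserved. For the walk this uses the equality of parities. Hence the two coordinates merge once the larger one hits $0$.

Consider the following polygonal path, parametrised by $[0,1]$. It goes straight from $0$ to $3K\mathbf 1$. Then, for $j=1,\dots,d$ in turn, it lowers coordinate $j$ to $-3K$ and raises it back to $3K$. With probability bounded below, $S_{R^2t}/R$ stays within sup-norm distance $1/4$ of this path. This follows from the support of Brownian motion and, for the walk, from the functional central limit theorem [1, Theorem 3.1].

On this event every coordinate merges. Both copies keep $|Z|_\infty\ge R/4$ throughout, because $Z\ge Z_0+S$ and $d\ge2$. So both avoid $\{\rho\le N\}$. Their common final position has norm $O(R)$. By (13), the merged process then enters $\{\rho\le N\}$ with probability bounded below. This proves the claim.

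*Step 3: contraction.* By (13), both entrance laws have mass $\lambda^{2-p}+O(1/N)$. Cancel a common part of mass $c$, where we may assume $c<\lambda^{2-p}$. Since $\phi=O(N^{2-p})$ on $\Sigma_N$, we obtain
$$\omega(\lambda N)\le(1-c\lambda^{p-2})\,\omega(N)+C/N.$$
Hence $\omega(\lambda^n)\to0$. ∎

## 7. Proofs of the theorems

We work along an arbitrary sequence with $\bar\varepsilon\to0$ whose starting points stay away from $0$. The asymptotics for $p\ge2$ are therefore uniform over starting states outside any fixed neighbourhood of $0$.

### 7.1 The case $p<2$

By (9), every state $y$ satisfies
$$\mathbb E_yT_\varepsilon\le C(\bar\varepsilon+\rho(y))^{2-p}.\tag{15}$$
For the diffusion, $T_\varepsilon\uparrow T_0$ by path continuity. Monotone convergence proves Theorem 1(1).

For the walk, use Lemma 2(a) and the Skorokhod representation to make the paths converge almost surely. Let $T_0$ be the hitting time of $0$ by the limit.

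The limit stays away from $0$ on $[0,t]$ for each $t<T_0$. So the hitting times of the walks satisfy $\liminf T_\varepsilon\ge T_0$. For fixed $r>0$, the walks eventually satisfy $\tau_r\le T_0$. By (15),
$$\limsup\mathbb E(T_\varepsilon-\tau_r)^+\le Cr^{2-p}.$$
Letting $r\to0$ gives $T_\varepsilon\to T_0$ in probability. The means converge by (10) and (15). This proves Theorem 2(1).

### 7.2 The mean when $p=2$

Let $r=\max(\varepsilon,N_0\delta)$. Then $\tau_r\le T_\varepsilon$, and $\mathbb E(T_\varepsilon-\tau_r)=O(1)$ by (9). Proposition 7 gives
$$\kappa\,\mathbb ET_\varepsilon\sim h(r)\sim\log(1/\bar\varepsilon).$$
This is part (2) of both theorems.

### 7.3 The mean when $p>2$

After passing to a subsequence, one of two cases holds.

- **(I)** $\delta/\varepsilon\to0$, which includes the diffusion. Put $\ell=\varepsilon$ and $\gamma=\gamma_\infty$, and let $Z$ be Brownian.
- **(II)** $\varepsilon=k\delta$ with $k$ fixed. Put $\ell=\delta$ and $\gamma=\gamma_k$, and let $Z$ be the frozen walk.

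Fix $\zeta\in(0,1)$. We will choose $N\ge N_0$ large, and then $N'>N/c_0$ much larger. Split the path into two alternating kinds of piece.

- A *journey* ends on entering $\{\rho\le N\ell\}$.
- A *trial* then runs until the path hits the target $\ell U$ (success) or leaves $[0,N'\ell)^d$ (failure).

The time $T_\varepsilon$ is the end of the first successful trial.

*Journeys.* For small $\ell$, every journey starts with $\rho\ge c_0N'\ell$. By (11), its conditional mean length is
$$\frac{(N\ell)^{2-p}}{(p-2)\kappa}\Big[1+O\big(N^{-1}+(N/N')^{p-2}\big)+o(1)\Big],\tag{16}$$
uniformly in its starting state.

*Success probabilities.* Suppose the starting states of a trial, rescaled by $1/\ell$, converge to $z\in\Sigma_N$. We claim that the success probability converges to
$$\phi_{N'}(z)=\mathbb P_z\big(Z\text{ hits }U\text{ before leaving }[0,N')^d\big).$$
In case (II), the transition probabilities in the finite box converge, and $Z$ leaves the box almost surely. The claim follows.

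In case (I), we apply Lemma 2(b) and the continuous mapping theorem. We must check that $Z$ crosses both relevant boundaries immediately after touching them. At the outer boundary this is a property of one-dimensional Brownian motion. From a point $z$ with $|z|_1=1$, for small $t$ we have
$$|Z_t|_1-1=\sum_{j:z_j>0}S^j_t+\sum_{j:z_j=0}\Big(S_t^j-\min_{u\le t}S^j_u\Big).$$
The right side is negative with positive probability, by the support of Brownian motion. By scaling, this probability does not depend on $t$. Blumenthal's zero-one law shows that $Z$ enters $\{|z|_1<1\}$ immediately. This proves the claim.

By Lemma 8, $0\le\phi-\phi_{N'}\le C(N')^{2-p}$, with $C$ independent of $N$ and $N'$. Choose $N$ and then $N'$ large, and use compactness of $\Sigma_N$. For all small $\ell$:

- each conditional success probability lies within a factor $1\pm\zeta$ of $\gamma N^{2-p}$;
- the bracket in (16) lies in $[1-\zeta,1+\zeta]$.

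*Lengths of trials.* From any state in $[0,N'\ell)^d$, the process leaves this box within time $C_{N'}\ell^2$ with probability at least $c_{N'}>0$. This follows from Lemma 2(b) and compactness in case (I), and from Lemma 5 in case (II). So a trial has conditional mean length $O_{N'}(\ell^2)$, which is negligible compared with (16).

*Summation.* The mean number of trials lies between $N^{p-2}/((1+\zeta)\gamma)$ and $N^{p-2}/((1-\zeta)\gamma)$. Whether the $n$-th journey takes place is known before it starts. We may therefore sum the conditional mean lengths. Letting $\zeta\to0$ gives
$$\mathbb ET_\varepsilon\sim\frac{\ell^{2-p}}{(p-2)\kappa\,\gamma}.\tag{17}$$

This proves Theorem 1(3), and Theorem 2(3) for fixed $k$. When $k\to\infty$, it proves Theorem 2(3) with $\gamma_\infty k^{p-2}$ in place of $\gamma_k$.

For each $k\ge1$, choose $m\ge k^2$ so large that the fixed-$k$ formula, started from $\mathbf 1$, has relative error below $1/k$. Both formulas hold along this sequence. Hence $\gamma_k\sim\gamma_\infty k^{p-2}$, which completes Theorem 2(3).

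### 7.4 The exponential law

Let $p\ge2$, $T=T_\varepsilon$ and $W(y)=\mathbb E_yT$. Let $\overline W$ be the asymptotic equivalent found above. It is comparable to $h(\bar\varepsilon)$ and tends to infinity. We have three facts:

- $W\le C\overline W$ everywhere, by (9).
- $W/\overline W\to1$ uniformly on $\{\rho\ge r\}$, for each fixed $r>0$.
- The mean time spent in $\{\rho<r\}$ before $T$ is at most $C(r+\delta)^{p-1/2}\,\overline W$, by (9).

Put $V=T/\overline W$. The Markov property and these facts give, for each $u>0$,
$$\int_0^u\mathbb E(V-t)^+dt=\overline W^{-2}\,\mathbb E\int_0^{T\wedge u\overline W}W(X_t)\,dt+o(1)=\mathbb E(V\wedge u)+o(1).$$

By (10), the variables $V$ are bounded in $L^2$. Let $V_*$ be any subsequential limit in law, and put $\Theta(u)=\mathbb E(V_*-u)^+$. Then $\mathbb EV_*=1$ and
$$\int_0^u\Theta(t)\,dt=1-\Theta(u).$$
Thus $\Theta(u)=e^{-u}$, so $V_*$ has law $\mathrm{Exp}(1)$.

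For the diffusion, it follows that $T_\varepsilon\to\infty$ in probability. Since $T_0\ge T_\varepsilon$, the corner is almost surely never hit. Both theorems are proved. ∎
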